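# The minimal observability time of Kolmogorov-type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimal observability time of $\partial_tu+V(y)\partial_xu-\partial_y^2u=0$ on a cylinder, for every Morse profile $V$ and every union of horizontal strips and boundary circles. For $V=y^2$ and the strip $a<y<b$ with $a>0$, this time is $a^2/2$, so Beauchard's 2014 lower bound is sharp. We also close the gap between the bounds of Dardé and Royer, treat curved bands, and decide the critical time for $V=y^2$. The proof adapts the model-space method of Koike and Laheurte to operators whose spectrum is complex, not explicit, and possibly without gaps.

## 1. Introduction

Let $I=(\ell_-,\ell_+)$ be a bounded interval, $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Omega=\mathbb T\times I$. For a real function $V\in C^2(\bar I)$, consider
$$\partial_tu+V(y)\partial_xu-\partial_y^2u=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=0. \tag{1}$$
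The equation is *observable in time $T$* from an open set $\omega\subset\Omega$ if all solutions satisfy
$$\|u(T)\|^2_{L^2(\Omega)}\le C\int_0^T\|u(t)\|_{L^2(\omega)}^2\,dt.$$
By duality, this is equivalent to null controllability of $\partial_tf-V\partial_xf-\partial_y^2f=\mathbf 1_\omega h$ in time $T$. On a boundary circle one observes $\partial_yu$ instead of $u$. The *minimal time* $T^*$ is the infimum of the times for which observability holds.

The most studied profiles are
$$V=q^2,\qquad 0\in I,\quad q\in C^2(\bar I),\quad q(0)=0,\quad \min q'>0. \tag{2}$$
For these, put $T_q(y)=q'(0)^{-1}\int_0^yq\ge0$.

### Previous results

* For $V=y^2$ and $\omega=\mathbb T\times(a,b)$ with $a>0$, Beauchard [B] proved $a^2/2\le T^*<\infty$. For the same strip, $T^*=0$ if $V=y$, and $T^*=\infty$ for the higher powers of $y$ [B, BHHR].
* For $V=y^2$, Koenig [K] proved $T^*\ge a^2/2$ whenever $\bar\omega$ misses a segment $\{x_0\}\times(-a,a)$.
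* Under (2) with $q\in C^3$, and with observation on both boundary circles, Dardé and Royer [DR] proved
$$\min_\pm T_q(\ell_\pm)\le T^*\le\max_\pm T_q(\ell_\pm).$$
They note that observation from strips can be treated similarly.

To my knowledge, a positive finite $T^*$ for (1) has been computed only when the two bounds of [DR] coincide, as in symmetric configurations. The recent observability theorem of [YGZS] concerns a linear profile. Sharp results are available for the Grushin equation, whose Fourier modes are self-adjoint [BDE, DK, DKR, BHT].

### New results

Let $\mathcal C=\{c\in\bar I:V'(c)=0\}$. We assume throughout that $V$ is *Morse*, meaning that $\kappa_c:=V''(c)/2\neq0$ for all $c\in\mathcal C$. Then $\mathcal C$ and all level sets of $V$ are finite. Define
$$d_c(y)=\Big|\int_c^y|V(s)-V(c)|^{1/2}ds\Big|,\qquad 
\nu_c=\begin{cases}|\kappa_c|^{1/2},&c\in I,\\ 3|\kappa_c|^{1/2},&c\in\partial I.\end{cases}$$
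Let $S=O\cup\Sigma\ne\emptyset$, where $O\subset I$ is open and $\Sigma\subset\partial I$. Observation from $S$ means observing $u$ on $\mathbb T\times O$ and $\partial_yu$ on $\mathbb T\times\Sigma$, both in $L^2$.

**Theorem 1.** *For every Morse profile and every such $S$,*
$$T^*=\max_{c\in\mathcal C}\ \inf_{y\in S}\ \frac{d_c(y)}{\nu_c}\qquad(\max\emptyset=0).$$

Thus $T^*=a^2/2$ in Beauchard's problem. In the Dardé–Royer problem, $T^*$ always equals the lower bound $\min_\pm T_q(\ell_\pm)$, and observation from the single circle $y=\ell_\pm$ has minimal time $T_q(\ell_\pm)$. The theorem allows any number of critical points, including ones with equal critical values and curvatures.

**Theorem 2.** *Assume (2). Let $\omega=\{\gamma_1(x)<y<\gamma_2(x)\}$, where $\gamma_1<\gamma_2$ are continuous maps $\mathbb T\to\bar I$. Then*
$$T^*=T_\omega:=\max_{x\in\mathbb T}\ \min_{\gamma_1(x)\le y\le\gamma_2(x)}T_q(y).$$

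**Theorem 3.** *Let $V=y^2$ and $I=(-1,1)$. Observability from $\mathbb T\times(a,b)$, where $0<a<b\le1$, holds if and only if $T>a^2/2$. Observability from the circle $y=1$ holds if and only if $T\ge1/2$.*

### Method

In their solution of the Coron–Guerrero problems, Koike and Laheurte [KL] regard the observation as an element of the model space of the Blaschke product of the spectrum. A bound on the derivative of this product reduces finite-time observation to infinite-time observation. They then recover the state by a boundary-to-interior map.

We follow this scheme, with two replacements for their explicit spectral formulas. A trace-norm estimate bounds the derivative of the Blaschke product by $Cn^{-1/4}$ at frequency $n$. The boundary-to-interior map is written as a contour integral, so individual eigenvalues never have to be separated.

### Notation and standard facts

Put $P_n=-\partial_y^2+inV$ on $\mathcal D=H^2(I)\cap H^1_0(I)$, and $\mathcal Of=(f|_O,f'|_\Sigma)$. Unlabelled norms of functions are $L^2$ norms. By Parseval's identity and complex conjugation, observability from $S$ is equivalent to
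$$\|e^{-TP_n}u_0\|\le C\|\mathcal Oe^{-tP_n}u_0\|_{L^2(0,T)}\qquad(n\ge0,\ u_0\in\mathcal D), \tag{3}$$
with $C$ independent of $n$. Constants below never depend on $n$ or $u_0$.

We have
$$\operatorname{Re}\langle P_nf,f\rangle=\|f'\|^2. \tag{4}$$
The eigenvalues of $P_n$ satisfy $\operatorname{Re}\lambda>0$ and $|\operatorname{Im}\lambda|\le n\|V\|_\infty$. We use four classical facts.

**(F1)** For each fixed $n$ and $T>0$, (3) holds with a constant depending on $n$. This is observability of the heat equation with a bounded potential [FI].

**(F2)** The root vectors of $P_n$ span a dense subspace of $L^2(I)$ (Keldysh's theorem, [GK, Ch. V]). Applying $P_n^{-1}$ shows that this subspace is also dense in $\mathcal D$.

**(F3)** For a compact operator, the sum of the moduli of the eigenvalues, with algebraic multiplicity, is at most the sum of the singular values $s_j$. Moreover $s_{2j-1}(XY)\le s_j(X)s_j(Y)$ [GK, Ch. II].

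**(F4)** Let $J_c=\mathbb R$ if $c\in I$, and let $J_c$ be the inward half-line if $c\in\partial I$. Let $H_c=-\partial_Y^2+i\kappa_cY^2$, with domain $\{F\in H^1_0(J_c):H_cF\in L^2\}$. This operator has compact resolvent. Its eigenvalues are $(2k+1)\sqrt{i\kappa_c}$, $k\ge0$, with $k$ odd in the half-line case, and they are algebraically simple. The eigenfunctions are polynomials times $e^{-\sqrt{i\kappa_c}Y^2/2}$. See [D]; the half-line case follows by odd reflection.

Square roots are principal. The first eigenvalue $z_c$ of $H_c$ therefore satisfies $\operatorname{Re}z_c=\nu_c/\sqrt2$.

## 2. The model-space estimate

Let $\lambda_1,\dots,\lambda_N$ have positive real parts, with repetitions allowed. Set
$$B(\lambda)=\prod_j\frac{\lambda_j-\lambda}{\bar\lambda_j+\lambda},\qquad 
\beta=\sup_{\tau\in\mathbb R}\sum_j\frac{2\operatorname{Re}\lambda_j}{|\lambda_j-i\tau|^2}.$$

**Lemma 4.** *Let $g$ be an exponential polynomial with values in a Hilbert space. Suppose that $G(\lambda)=\int_0^\infty e^{\lambda t}g(t)\,dt$, continued from $\operatorname{Re}\lambda\le0$, equals $Q(\lambda)/\prod_j(\lambda_j-\lambda)$ for a polynomial $Q$ of degree less than $N$. Suppose also that $\beta\le T/2$. If $\sigma=\operatorname{Re}\lambda>0$ and $\rho=\min_j|\lambda-\lambda_j|>0$, then*
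$$\|G(\lambda)\|\le\frac{\|g\|_{L^2(0,T)}}{\sqrt\sigma\,|B(\lambda)|},\qquad 
\frac1{|B(\lambda)|}\le\exp\big(\beta\sigma(1+\sigma/\rho)^2\big). \tag{5}$$

*Proof.* The function $F=BG$ is a proper rational function with poles in the left half-plane. Hence $F(\lambda)=\int_0^\infty e^{-\lambda t}f(t)\,dt$ for a decaying exponential polynomial $f$. On the imaginary axis,
$$|B|=1,\qquad \frac{B'}{B}=-\sum_j\frac{2\operatorname{Re}\lambda_j}{|\lambda_j-i\tau|^2},\qquad 
\langle F',F\rangle=\langle G',G\rangle+\frac{B'}{B}\|G\|^2.$$
Plancherel's theorem gives $\|f\|_{L^2(0,\infty)}=\|g\|_{L^2(0,\infty)}$ and
$$\int_0^\infty t\big(\|g\|^2+\|f\|^2\big)dt=\frac1{2\pi}\int_{\mathbb R}|B'(i\tau)|\,\|G(i\tau)\|^2d\tau\le\beta\int_0^\infty\|g\|^2dt.$$
This first-moment bound plays the role of the Bernstein inequality in [KL]. Since $\beta\le T/2$, at most half of $\int_0^\infty\|g\|^2$ comes from $t>T$. By Cauchy–Schwarz,
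$$\|F(\lambda)\|\le(2\sigma)^{-1/2}\|g\|_{L^2(0,\infty)}\le\sigma^{-1/2}\|g\|_{L^2(0,T)}.$$
This is the first inequality. The second follows from
$$|B(\lambda)|^{-2}=\prod_j\Big(1+\frac{4\sigma\operatorname{Re}\lambda_j}{|\lambda_j-\lambda|^2}\Big),\qquad 
|\lambda_j-i\operatorname{Im}\lambda|\le(1+\sigma/\rho)|\lambda_j-\lambda|.\qquad\square$$

## 3. The spectrum of $P_n$

The next lemma is a localization argument of a standard kind; compare [GGN, DR].

**Lemma 5.** *Suppose that, along a sequence $n\to\infty$, we have $f_n\in\mathcal D$, $\|f_n\|=1$, $\operatorname{Re}\lambda_n=O(\sqrt n)$, and*
$$\limsup n^{-1/2}\|(P_n-\lambda_n)f_n\|\le\varepsilon<\infty.$$
*Then, along a subsequence, the functions $F_{n,c}(Y)=n^{-1/8}f_n(c+n^{-1/4}Y)$, extended by zero, converge in $L^2_{\rm loc}$ to functions $F_c$ with $\sum_{c\in\mathcal C}\|F_c\|^2=1$. Whenever $F_c\ne0$, it belongs to the domain of $H_c$, and*
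$$\frac{\lambda_n-inV(c)}{\sqrt n}\to\zeta_c\in\mathbb C,\qquad\|(H_c-\zeta_c)F_c\|\le\varepsilon.$$
*In particular, no such sequence exists if $\mathcal C=\emptyset$.*

*Proof.* We first show that if $|V'|\ge\alpha>0$ on an interval $J$, then
$$\|(P_n-i\tau)f\|\ge\tfrac1{36}(n\alpha)^{2/3}\|f\|\qquad(\tau\in\mathbb R,\ f\in H^2\cap H_0^1(J)). \tag{6}$$
Normalize $\|f\|=1$, and put $h=(P_n-i\tau)f$ and $\rho=(n\alpha)^{-1/3}$. By (4), $\|f'\|^2\le\|h\|$.

Let $y_0$ minimize $|nV-\tau|$ on $\bar J$. Let $\xi$ be the function $(\operatorname{sgn}V')(y-y_0)/\rho$ truncated to $[-1,1]$. Then $\xi(nV-\tau)\ge0$ on $J$, and $\xi(nV-\tau)\ge\rho^{-2}$ where $|y-y_0|\ge\rho$. The imaginary part of $\langle h,\xi f\rangle$ gives
$$\rho^{-2}\int_{|y-y_0|\ge\rho}|f|^2\le\|h\|+\rho^{-1}\|f'\|.$$
Also $\int_{|y-y_0|\le\rho}|f|^2\le2\rho\|f\|_\infty^2\le4\rho\|f'\|$. With $X=\rho\|h\|^{1/2}$, these estimates give $1\le X^2+5X$. Hence $X\ge1/6$, which is (6).

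Now (4) gives $\|f_n'\|\le Cn^{1/4}$. Fix $L\ge1$ and set $r=Ln^{-1/4}$. Choose a cutoff $\chi$ that vanishes within distance $r$ of $\mathcal C$, equals $1$ beyond distance $2r$, and satisfies $|\chi^{(j)}|\le Cr^{-j}$ for $j\le2$. Then
$$\|(P_n-i\operatorname{Im}\lambda_n)(\chi f_n)\|\le C\sqrt n,$$
with $C$ independent of $L$. For large $n$ we have $|V'|\ge r/C$ wherever $\operatorname{dist}(y,\mathcal C)>r$. Applying (6) on each component of this set gives $\|\chi f_n\|\le CL^{-2/3}$.

The $F_{n,c}$ are bounded in $H_0^1(J_c)$, so a subsequence converges weakly there and strongly in $L^2_{\rm loc}$. Letting $L\to\infty$ in the last estimate shows that $\sum\|F_c\|^2=1$.

Finally, with $\zeta_{n,c}=(\lambda_n-inV(c))/\sqrt n$, the function
$$-F_{n,c}''+i\sqrt n\big(V(c+n^{-1/4}Y)-V(c)\big)F_{n,c}-\zeta_{n,c}F_{n,c}$$
has norm at most $\varepsilon+o(1)$ on the rescaled interval. The potential converges locally uniformly to $i\kappa_cY^2$. If $F_c\neq0$, pairing with a test function not orthogonal to $F_c$ shows that $\zeta_{n,c}$ is bounded. Extract a further subsequence and pass to the limit in distributions. $\square$

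Let $\Lambda=\{(V(c),z):c\in\mathcal C,\ z\in\operatorname{Sp}H_c\}$. For $p=(E,z)\in\Lambda$, define
$$\mu_p=inE+\sqrt n\,z,\qquad D_p=\{|\lambda-\mu_p|<\delta\sqrt n\},$$
$$\mathcal C_p=\{c\in\mathcal C:V(c)=E,\ z\in\operatorname{Sp}H_c\}.$$
Fix $K>0$ different from all the numbers $\operatorname{Re}z$. Let $\Lambda_K$ be the finite set of $p$ with $\operatorname{Re}z<K$.

We always take $\delta>0$ so small that no $\operatorname{Re}z$ lies in $[K,K+\delta]$ and, for large $n$, the closed discs $\bar D_p$, $p\in\Lambda_K$, are disjoint and lie in $0<\operatorname{Re}\lambda<(K-\delta)\sqrt n$.

**Proposition 6.** *The following statements hold for large $n$.*

**(a)** *If $0\le\operatorname{Re}\lambda\le(K+\delta)\sqrt n$ and $\lambda\notin\bigcup_{p\in\Lambda_K}D_p$, then $P_n-\lambda$ is invertible and $\|(P_n-\lambda)^{-1}\|\le Cn^{-1/2}$.*

**(b)** *For $p\in\Lambda_K$, let $\Pi_p=-\frac1{2\pi i}\oint_{\partial D_p}(P_n-\lambda)^{-1}d\lambda$. If $U$ is a fixed neighbourhood of $\mathcal C_p$ in $\bar I$, then $\|f\|\le2\|f\|_{L^2(U)}$ for all $f\in\operatorname{Ran}\Pi_p$.*

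**(c)** *The eigenvalues $\lambda_j$ of $P_n$, with algebraic multiplicity, satisfy*
$$\sup_{\tau\in\mathbb R}\sum_j|\lambda_j-i\tau|^{-1}\le Cn^{-1/4}.$$

*Proof.* (a) Otherwise Lemma 5 applies with $\varepsilon=0$ to points $\lambda_n$ of this region. Some $F_c$ is nonzero, so $\zeta_c\in\operatorname{Sp}H_c$. Then $\lambda_n$ eventually lies in one of the discs, a contradiction.

(b) Write $p=(E,z)$ and let $0<\delta'\le\delta$. By (a) with $\delta'$ in place of $\delta$, for large $n$ we may compute $\Pi_p$ on the circle $|\lambda-\mu_p|=\delta'\sqrt n$.

Apply Lemma 5 to any sequence with $\lambda_n$ on this circle. Some $c$ has $\|F_c\|^2\ge1/\#\mathcal C$. For this $c$, necessarily $V(c)=E$ and $|\zeta_c-z|=\delta'$. The resolvent of $H_c$ has at most a simple pole at $z$, so $\varepsilon\ge\delta'/C$, with $C$ independent of $\delta'$.

Consequently $\|(P_n-\lambda)^{-1}\|\le C/(\delta'\sqrt n)$ on the circle for large $n$, and therefore $\|(P_n-\mu_p)\Pi_p\|\le C\delta'\sqrt n$. As $\delta'$ is arbitrary,
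$$\|(P_n-\mu_p)\Pi_p\|=o(\sqrt n).$$
Lemma 5 thus applies, with $\varepsilon=0$ and $\lambda_n=\mu_p$, to any normalized sequence $f_n\in\operatorname{Ran}\Pi_p$. Its profiles $F_c$ vanish unless $c\in\mathcal C_p$. Hence $\|f_n\|_{L^2(U)}\to1$, which proves (b).

(c) Let $R=(P_n-i\tau)^{-1}$. The operator $X=P_0^{-1/2}(nV-\tau)P_0^{-1/2}$ is self-adjoint, and
$$R=P_0^{-1/2}(1+iX)^{-1}P_0^{-1/2}.$$
Since $\|(1+iX)^{-1}\|\le1$ and $s_j(P_0^{-1/2})=|I|/(\pi j)$, (F3) gives $s_j(R)\le Cj^{-2}$, uniformly in $n$ and $\tau$. By (a), also $s_j(R)\le Cn^{-1/2}$. Using (F3) again,
$$\sum_j|\lambda_j-i\tau|^{-1}\le C\sum_j\min(n^{-1/2},j^{-2})\le Cn^{-1/4}.\qquad\square$$

## 4. The upper bound in Theorem 1

Fix $T>0$. By (F1) and (F2), it suffices to prove (3) for large $n$ and for $u_0$ in a finite sum of root spaces. Put
$$g(t)=\mathcal Oe^{-tP_n}u_0,\qquad \mathcal N=\|g\|_{L^2(0,T)},\qquad w=(P_n-\lambda)^{-1}u_0.$$
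The transform of $g$ is $G(\lambda)=\mathcal Ow$. By Cramer's rule it has the form required in Lemma 4, where the $\lambda_j$ are the eigenvalues on these root spaces. Proposition 6(c) gives $\beta\le Cn^{-1/4}$. So (5) holds for large $n$, uniformly in $u_0$.

### Step 1: the boundary-to-interior map

Let $k(y,\eta)$ solve
$$\partial_\eta^2k=(inV(\eta)-\lambda)k,\qquad k|_{\eta=y}=0,\qquad\partial_\eta k|_{\eta=y}=1.$$
It is entire in $\lambda$. Differentiating the Wronskian of $w$ and $k$ gives
$$w(y)=w(\eta)\partial_\eta k(y,\eta)-w'(\eta)k(y,\eta)+\int_\eta^yk(y,\eta')u_0(\eta')\,d\eta'. \tag{7}$$
Choose $s\in S$. If $s\in\Sigma$, take $\eta=s$ and define
$$(\mathcal R_\lambda\mathcal Ow)(y)=-k(y,s)w'(s).$$
If $s\in O$, average (7) against a function $\chi\in C_c^\infty(O)$ supported near $s$ with $\int\chi=1$. After an integration by parts, the first two terms become
$$(\mathcal R_\lambda\mathcal Ow)(y)=\int(2\chi\,\partial_\eta k+\chi'k)\,w\,d\eta.$$
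In both cases $\mathcal R_\lambda$ is an entire family of operators from the observation space to $L^2(I)$, and
$$(P_n-\lambda)^{-1}u_0-\mathcal R_\lambda G(\lambda)\quad\text{is entire in }\lambda. \tag{8}$$

We need two bounds on $k$. Gronwall's inequality for the vector $(\sqrt{n+|\lambda|}\,k,\partial_\eta k)$ gives
$$|k|+|\partial_\eta k|\le Ce^{C_0\sqrt{n+|\lambda|}}, \tag{9}$$
where $C_0$ depends only on $V$ and $I$. If $E\in\mathbb R$ is fixed and $\lambda=inE+O(\sqrt n)$, then for every $\varepsilon>0$,
$$|k|+|\partial_\eta k|\le C_\varepsilon\exp\Big(\sqrt{n/2}\,\Big|\int_y^\eta|V-E|^{1/2}\Big|+2\varepsilon|I|\sqrt n\Big). \tag{10}$$

To prove (10), let $b=(\varepsilon^2+i(V-E))^{1/2}$. Then $|b|\ge\varepsilon$ and $0<\operatorname{Re}b\le|V-E|^{1/2}/\sqrt2+\varepsilon$. The functions $Z_\pm=\sqrt n\,bk\pm\partial_\eta k$ satisfy
$$\partial_\eta Z_\pm=\pm\sqrt n\,bZ_\pm+\big(\mp n\varepsilon^2+O_\varepsilon(\sqrt n)\big)k,\qquad k=\frac{Z_++Z_-}{2\sqrt n\,b}.$$
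The Euclidean norm of $Z=(Z_+,Z_-)$ therefore obeys
$$\big|\partial_\eta\log|Z|\big|\le\sqrt n(\operatorname{Re}b+\varepsilon)+C_\varepsilon.$$
Since $|Z|=\sqrt2$ at $\eta=y$, (10) follows.

### Step 2: the rapidly decaying part

Write
$$e^{-TP_n}u_0=\sum_{p\in\Lambda_K}u_p+u_{\rm far},\qquad u_p=e^{-TP_n}\Pi_pu_0.$$
Let $\mathcal G$ be the positively oriented boundary of
$$\{\sigma+i\tau:\ \sigma\ge K\sqrt n,\ |\tau|\le n\|V\|_\infty+\sigma\}.$$
By (8) and the residue theorem, for any choice of $s$ and $\chi$,
$$u_p=-\frac1{2\pi i}\oint_{\partial D_p}e^{-\lambda T}\mathcal R_\lambda G\,d\lambda,\qquad 
u_{\rm far}=-\frac1{2\pi i}\int_{\mathcal G}e^{-\lambda T}\mathcal R_\lambda G\,d\lambda. \tag{11}$$
The second contour can be closed at infinity because $G$ is rational and (9) holds.

On $\mathcal G$, (9) gives $\|\mathcal R_\lambda\|\le Ce^{C_1(\sqrt n+\sqrt\sigma)}$, where $C_1$ depends only on $V$ and $I$. We now fix $K\ge8C_1/T$. Then $\|\mathcal R_\lambda\|\le Ce^{\sigma T/4}$ on $\mathcal G$ for large $n$.

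The distance to the spectrum is at least $\delta\sqrt n$ on the vertical part of $\mathcal G$, by Proposition 6(a). It is at least $\sigma$ on the two rays. So $\sigma/\rho$ is bounded in (5). Since $\beta\to0$, we get $\|G(\lambda)\|\le e^{\sigma T/4}\mathcal N$ for large $n$. Thus
$$\|u_{\rm far}\|\le Cn\,e^{-KT\sqrt n/2}\,\mathcal N. \tag{12}$$
This holds for every $T>0$.

### Step 3: the slowly decaying part

Let $p=(E,z)\in\Lambda_K$. We claim that $\|u_p\|\le C\mathcal N$, for small $\delta$ and large $n$, provided that
$$\sqrt2\,T\operatorname{Re}z>\inf_Sd_c\qquad\text{for every }c\in\mathcal C_p. \tag{13}$$

By (13), there are $\theta>0$, points $s_c\in S$, and neighbourhoods $U_c$ of $c$ and $U'_c$ of $s_c$ such that
$$\frac1{\sqrt2}\Big|\int_y^\eta|V-E|^{1/2}\Big|\le T\operatorname{Re}z-3\theta\qquad(y\in U_c,\ \eta\in U_c').$$
Take $\delta T\le\theta$, and take $2\varepsilon|I|\le\theta$ in (10).

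By Proposition 6(a) with $\delta/2$, the circle $\partial D_p$ is at distance at least $\delta\sqrt n/2$ from the spectrum. Hence (5) gives $\|G(\lambda)\|\le e^{Cn^{1/4}}\mathcal N$ there.

For each $c\in\mathcal C_p$, use (11) with $s=s_c$, and with $\chi$ supported in $U_c'$ if $s_c\in O$. By (10),
$$\|u_p\|_{L^2(U_c)}\le C\sqrt n\,e^{-\theta\sqrt n+Cn^{1/4}}\mathcal N.$$
Since $u_p\in\operatorname{Ran}\Pi_p$, Proposition 6(b) proves the claim.

For $c\in\mathcal C_p$ we have $\sqrt2\operatorname{Re}z\ge\nu_c$. So if $T>\max_c\inf_Sd_c/\nu_c$, condition (13) holds for every $p\in\Lambda_K$. Together with (12), this proves (3). $\square$

## 5. The lower bound in Theorem 1

We use an Agmon estimate as in [DR]. We apply it to the resolvent, because an eigenfunction need not be localized at a single critical point.

Fix $c\in\mathcal C$, and put $E=V(c)$, $W=V-E$ and $p=(E,z_c)$. Take $K>\operatorname{Re}z_c$ and $0<\varepsilon<1$. Choose a smooth $\vartheta:\bar I\to[0,1]$ that vanishes near the finite set $\{W=0\}$ and equals $1$ outside a set of measure at most $\varepsilon$. Define
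$$\Phi(y)=\frac{1-\varepsilon}{\sqrt2}\Big|\int_c^y\vartheta|W|^{1/2}\Big|,\qquad P_n^\Phi=e^{\sqrt n\Phi}P_ne^{-\sqrt n\Phi}.$$
Then $\Phi\in C^2$, $\Phi\ge0$, and $\Phi=0$ near $c$. Also $\Phi\to d_c/\sqrt2$ uniformly as $\varepsilon\to0$.

**Lemma 7.** *For large $n$ and $\lambda\in\partial D_p$,*
$$\|(P_n^\Phi-\lambda)^{-1}\|\le Cn^{-1/2},\qquad\|(P_n^\Phi-\lambda)^{-1}\|_{L^2\to H^2}\le Cn^{1/2}.$$

*Proof.* With $a=\sqrt n\,\Phi'$ and $f\in\mathcal D$,
$$\langle(P_n^\Phi-inE)f,f\rangle=\|f'\|^2-\|af\|^2+2i\operatorname{Im}\langle f',af\rangle+in\int W|f|^2.$$
Suppose that $\pm W\ge0$ on the support of $f$. We have $a^2\le(1-\varepsilon)^2n|W|/2$ and
$$2\|f'\|\|af\|\le(1-\varepsilon)\|f'\|^2+(1-\varepsilon)^{-1}\|af\|^2.$$
So $\operatorname{Re}\pm\operatorname{Im}$ of the form above is at least $\varepsilon(\|f'\|^2+n\int|W||f|^2)$. Since $\lambda-inE=O(\sqrt n)$,
$$\|f'\|^2+n\int|W||f|^2\le C\big(\|(P_n^\Phi-\lambda)f\|\,\|f\|+\sqrt n\|f\|^2\big). \tag{14}$$

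Choose a cutoff $\chi$ equal to $1$ near $\{W=0\}$ and supported in the interior, relative to $\bar I$, of $\{\vartheta=0\}$. For $w\in\mathcal D$, both $f=\chi w$ and $f=(1-\chi)w$ satisfy
$$\sqrt n\|f\|+n^{1/4}\|f'\|\le C\|(P_n^\Phi-\lambda)f\|.$$
For $\chi w$, we have $P_n^\Phi f=P_nf$, so this follows from Proposition 6(a) and (4). For $(1-\chi)w$, it follows from (14), applied separately where $W>0$ and where $W<0$, because $|W|$ is bounded below on the support.

Adding the two inequalities and estimating the commutators gives
$$\sqrt n\|w\|+n^{1/4}\|w'\|\le C\big(\|(P_n^\Phi-\lambda)w\|+\|w'\|+\|w\|\big).$$
The last two terms are absorbed for large $n$. The operator is invertible because it is similar to $P_n-\lambda$. The $H^2$ bound follows from the equation. $\square$

Let $F$ be the first eigenfunction of $H_c$. Multiply $F(n^{1/4}(y-c))$ by a fixed cutoff that equals $1$ near $c$ and is supported in a small neighbourhood of $c$ where $\Phi=0$. Normalize the result to obtain $f_n\in\mathcal D$ with $\|f_n\|=1$. Taylor's formula and dominated convergence give $\|(P_n-\mu_p)f_n\|=o(\sqrt n)$.

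Integrating the identity
$$(P_n-\lambda)^{-1}f_n=\frac{f_n-(P_n-\lambda)^{-1}(P_n-\mu_p)f_n}{\mu_p-\lambda}$$
over $\partial D_p$ shows that $\|\Pi_pf_n-f_n\|\to0$. Consider the solution
$$v(t)=e^{-tP_n}\Pi_pf_n=-\frac1{2\pi i}\oint_{\partial D_p}e^{-\lambda t}(P_n-\lambda)^{-1}f_n\,d\lambda. \tag{15}$$
Since $\Pi_pf_n=-\frac1{2\pi i}\oint_{\partial D_p}e^{\lambda T}(P_n-\lambda)^{-1}v(T)\,d\lambda$, Proposition 6(a) gives
$$\|v(T)\|\ge C^{-1}e^{-(\nu_c/\sqrt2+\delta)T\sqrt n}. \tag{16}$$
On the other hand, $e^{\sqrt n\Phi}f_n=f_n$. Lemma 7 then gives $\|e^{\sqrt n\Phi}v(t)\|_{H^2}\le Cn$ for $t\ge0$. Using the Dirichlet condition at the boundary points, we obtain
$$\|\mathcal Ov(t)\|\le Cn\,e^{-\sqrt n\inf_S\Phi}.$$
If $\nu_cT<\inf_Sd_c$ and $\varepsilon,\delta$ are small, this estimate and (16) contradict (3) as $n\to\infty$. Theorem 1 is proved. $\square$

## 6. Proof of Theorem 2

Under (2), we have $\mathcal C=\{0\}$, $\nu_0=q'(0)$ and $d_0/\nu_0=T_q$.

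### Upper bound

We use the cutoff argument of [DK, DKR]. Let $T>T_\omega$. The point of $[\gamma_1(x),\gamma_2(x)]$ nearest to $0$ minimizes $T_q$ on that interval and depends continuously on $x$. Move this point slightly towards the midpoint and smooth the resulting curve. This gives $\gamma\in C^\infty(\mathbb T)$ and $r>0$ such that the tube $|y-\gamma(x)|\le r$ lies in $\omega$ and $T_q<T$ on it.

By Theorem 1, each of the strips $y>\max\gamma+r$ and $y<\min\gamma-r$ has minimal time less than $T$. Given an initial state, let $f^+$ and $f^-$ be trajectories driven to zero at time $T$ from the upper and the lower strip, respectively.

Choose a smooth $\chi(x,y)$ equal to $1$ below the tube and $0$ above it. Then $f=\chi f^++(1-\chi)f^-$ has the given initial state and vanishes at time $T$. The cutoffs remove both original controls, so
$$(\partial_t-V\partial_x-\partial_y^2)f=-(V\chi_x+\chi_{yy})(f^+-f^-)-2\chi_y\partial_y(f^+-f^-).$$
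The right side is supported in $\omega$, and it belongs to $L^2$ by the energy estimate. Hence $T^*\le T$.

### Lower bound

We localize the solution (15) in $x$, following the wave-packet idea of [K]. Let $T<T'<T_\omega$. After a translation in $x$, there is $r\in(0,\pi)$ such that $T_q(y)\ge T'$ on $\omega\cap\{|x|<r\}$.

Use Section 5 with $c=0$, and write $R=(P_n^\Phi-\lambda)^{-1}$ for $\lambda\in\partial D_p$. Since $W=V\ge0$, (14) holds for all $f\in\mathcal D$. With Lemma 7, it gives
$$\|VR\|\le C\|V^{1/2}R\|\le C_2n^{-3/4}.$$
Let $m=\lfloor n^{2/3}\rfloor$. For large $n$ and $|j|\le m$, a Neumann series gives
$$e^{\sqrt n\Phi}(P_{n+j}-\lambda)^{-1}e^{-\sqrt n\Phi}=R\sum_{k\ge0}(-ijVR)^k.$$
Define $v_j$ by the integral in (15) with $P_{n+j}$ in place of $P_n$, keeping the same contour and the same $f_n$. Then $(\partial_t+P_{n+j})v_j=0$, $v_0=v$, and
$$v_j(t)=\sum_{k\ge0}j^kA_k(t),\qquad\|e^{\sqrt n\Phi}A_k(t)\|\le C(C_2n^{-3/4})^k\quad(t\ge0),$$
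with $A_k$ independent of $j$.

Write $\psi(x)=\cos^{2m}(x/2)=\sum_{|j|\le m}a_je^{ijx}$. Here $a_j\ge0$, $\sum a_j=1$ and $a_0\ge1/(2m+1)$. The function
$$u=\sum_{|j|\le m}a_je^{i(n+j)x}v_j=e^{inx}\sum_{k\ge0}(-i)^k\psi^{(k)}(x)A_k$$
solves (1). By Parseval's identity and (16),
$$\|u(T)\|\ge(Cn)^{-1}e^{-(\nu_0/\sqrt2+\delta)T\sqrt n}. \tag{17}$$

Since $|\psi^{(k)}|\le m^k$, we have $\|e^{\sqrt n\Phi}u(t,x,\cdot)\|\le C$ for all $t\ge0$ and all $x$. For small $\varepsilon$ and $\delta$, we have $\Phi\ge(\nu_0/\sqrt2+2\delta)T$ on $\omega\cap\{|x|<r\}$. The observation on this set is therefore negligible compared with (17).

For $r\le|x|\le\pi$, Cauchy's inequality gives $|\psi^{(k)}(x)|\le k!\,r_1^{-k}\varrho^m$, with $r_1>0$ and $\varrho<1$ depending only on $r$. Use this bound, with $k!\le m^k$, for $k\le m$. Use $|\psi^{(k)}|\le m^k$ for $k>m$. Since $mn^{-3/4}\to0$,
$$\|u(t,x,\cdot)\|\le C(\varrho^m+2^{-m}).$$
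This is also negligible compared with (17), because $m/\sqrt n\to\infty$. Observability therefore fails at time $T$. $\square$

## 7. Proof of Theorem 3

By Theorem 1, only the critical times remain. Let $p=(0,e^{i\pi/4})$, $\mu=\mu_p=e^{i\pi/4}\sqrt n$ and $\alpha(\lambda)=(\mu-\lambda)/(4\mu)$. Take $\delta<1/8$.

In terms of Kummer's function $M$, the even and odd solutions of $-f''+iny^2f=\lambda f$ are
$$e^{-\mu y^2/2}M(\alpha,\tfrac12,\mu y^2),\qquad ye^{-\mu y^2/2}M(\alpha+\tfrac12,\tfrac32,\mu y^2).$$
Up to a constant factor, the Dirichlet characteristic function is therefore
$$\Delta(\lambda)=M(\alpha,\tfrac12,\mu)\,M(\alpha+\tfrac12,\tfrac32,\mu).$$
It is entire of order at most $1/2$ by (9). Its zeros are the eigenvalues, with algebraic multiplicity [N, Ch. I]. Hadamard's theorem gives $\Delta(\lambda)=\Delta(0)\prod_j(1-\lambda/\lambda_j)$.

We use the classical asymptotic formula [O, Ch. 7]
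$$M(\alpha,b,\zeta)=\Gamma(b)e^\zeta\zeta^{\alpha-b}\big(1/\Gamma(\alpha)+o(1)\big). \tag{18}$$
It holds for fixed $b>0$ as $\zeta\to\infty$ with $\arg\zeta=\pi/4$, locally uniformly in $\alpha\in\mathbb C$.

**The Blaschke product.** On $\partial D_p$ we have $|\alpha(\lambda)|=\delta/4$, the number $\alpha(-\bar\lambda)$ is bounded, and
$$\operatorname{Re}\big(\alpha(\lambda)-\alpha(-\bar\lambda)\big)=-\frac{\operatorname{Re}\lambda}{2\sqrt{2n}}\ge-\frac14-\delta.$$
Any finite Blaschke product $B$ formed from eigenvalues has modulus at least that of the full product. By (18),
$$|B(\lambda)|\ge\frac{|\Delta(\lambda)|}{|\Delta(-\bar\lambda)|}\ge C^{-1}n^{-1/4-\delta}\qquad(\lambda\in\partial D_p). \tag{19}$$

**The first eigenfunction.** By (18) and Rouché's theorem, $D_p$ contains exactly one eigenvalue $\lambda_*$ for large $n$. It is simple, its eigenfunction is even, and $\alpha_*=\alpha(\lambda_*)\to0$.

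Write this eigenfunction as $\phi(y)=e^{-\mu y^2/2}h(\mu y^2)$, where $h=M(\alpha_*,\frac12,\cdot)$. Then
$$h(0)=1,\qquad h(\mu)=0,\qquad h'=2\alpha_*M(\alpha_*+1,\tfrac32,\cdot).$$
By (18), the ratio $h'(\mu-se^{i\pi/4})/h'(\mu)$ tends to $\exp(-se^{i\pi/4})$ for each fixed $s\ge0$. Its modulus is at most $C(1+s)e^{-s/\sqrt2}$ for $0\le s\le\sqrt n$. Since $\int_0^\mu h'=-1$, dominated convergence gives $h'(\mu)\to-1$.

It follows that $h$ is uniformly bounded on the segment $[0,\mu]$ and tends to $1$ uniformly on $[0,\mu/2]$. By (18), it also follows that $|\alpha_*|\le C\sqrt n\,e^{-\operatorname{Re}\mu}$. Therefore $\lambda_*-\mu\to0$, and
$$|\phi(y)|\le Ce^{-y^2\operatorname{Re}\mu/2},\qquad\|\phi\|\asymp n^{-1/8},\qquad|\phi'(1)|\asymp\sqrt n\,e^{-\operatorname{Re}\mu/2}. \tag{20}$$

**Failure for the strip.** Take $u_0=\phi$ and $T=a^2/2$. By (20), the square of the left side of (3) is comparable to $n^{-1/4}e^{-a^2\operatorname{Re}\mu}$. The squared observation is at most $Cn^{-1}e^{-a^2\operatorname{Re}\mu}$. So (3) fails.

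**Observability from the boundary.** Take $S=\{1\}$ and $T=1/2$ in Section 4. Estimate (12) holds, and (13) holds for every element of $\Lambda_K$ other than $p$. It remains to bound $u_p$.

Write $\Pi_pu_0=A\phi$. Then $A\phi'(1)=-\frac1{2\pi i}\oint_{\partial D_p}G\,d\lambda$. By (5) and (19),
$$|A\phi'(1)|\le Cn^{1/2}\,n^{-1/4}\,n^{1/4+\delta}\,\mathcal N.$$
With (20), this gives
$$\|u_p\|=|A|\,e^{-\operatorname{Re}\lambda_*/2}\,\|\phi\|\le Cn^{\delta-1/8}\mathcal N\le C\mathcal N.$$
Hence (3) holds at $T=1/2$. $\square$
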